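\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The selfadjoint dilation in weak form]{The selfadjoint dilation of a maximal dissipative operator:\\ A short proof through a weak formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown, Marletta, Naboko and Wood expressed the minimal selfadjoint dilation of an arbitrary maximal dissipative operator $A$ through the Lagrange identities for $A$ and $A^*$. We give a short proof of their theorem, with no additional hypotheses.

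Their boundary conditions are shown to be equivalent to two weak identities free of parameters. These exhibit the dilation as the adjoint of an elementary symmetric operator built on $D(A)+D(A^*)$. Solving a single equation then gives selfadjointness, the dilation property and minimality. The formulae for the resolvent, a core and the completely non-selfadjoint subspace follow.
\end{abstract}
\maketitle

\section{Introduction}

A system which loses energy can be regarded as part of a larger system which conserves it. For operators this is Sz.-Nagy's dilation theorem \cite{SFBK10}: the resolvent of a maximal dissipative operator $A$ is a compression of the resolvent of a selfadjoint operator. Functional models start from this fact. To apply them one needs a concrete dilation, usually obtained by attaching an incoming and an outgoing channel to the original space, as in Lax--Phillips theory \cite{LP67}.

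Such dilations were found by Pavlov \cite{Pav77} for Schr\"odinger operators and by Naboko \cite{Nab81} for additive perturbations. The general case goes back to Kuzhel' and Kudryashov \cite{KK80,Kud82}, and Ryzhov \cite{Ryz08} supplied a full proof for Kudryashov's formula, which involves operator square roots. Brown, Marletta, Naboko and Wood \cite{BMNW20} replaced the roots by arbitrary operators $\Gamma$, $\Gamma_*$ satisfying Lagrange identities. Their main result \cite[Theorem~7.4]{BMNW20} is that the resulting operator $\cL$ is a minimal selfadjoint dilation of $A$. The definition of $\cL$ contains two regularisation parameters, two boundary conditions and two expressions for the action. A series of identities for the characteristic function is used to reconcile these, after which symmetry is checked and the full resolvent is computed.

The purpose of this paper is to prove the same theorem without those calculations. We show that the conditions defining $\cL$ amount to two weak identities, one tested on $D(A)$ and the other on $D(A^*)$. This settles all the consistency questions at once. It also shows that $\cL=\cL_0^*$, where $\cL_0\subset\cL$ acts on the original space by $h+k\mapsto Ah+A^*k$. Selfadjointness is thereby reduced to the absence of non-real eigenvalues, which can be read off from the identities. The operator $\cL_0$ already occurs in \cite[Theorem~7.8]{BMNW20}, where it is extracted from the finished theory. Our main point is to use it as the source of the proof.

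The paper is arranged as follows. Section 2 lists the textbook facts we rely on. Section 3 introduces the Lagrange identities and the characteristic function. Section 4 defines $\cL$ and puts it in weak form. The dilation theorem is Theorem \ref{thm:main} in Section 5; its whole proof consists of Lemmas \ref{lem:S}, \ref{lem:weak} and \ref{lem:adj} and the argument following its statement. The rest of Section 5 recovers the other results of \cite[Section~7]{BMNW20}, and Section 6 compares the argument with earlier ones. No result of \cite{BMNW20} is used in the proofs. Numbered references to that paper are to its arXiv version.

\section{Dissipative operators and dilations}

Inner products are linear in the first argument, and $\C^\pm$ are the open upper and lower half-planes. A densely defined operator $A$ in a Hilbert space $H$ is \emph{dissipative} if $\Im\ip{Ah}{h}\ge0$ for $h\in D(A)$. It is \emph{maximal dissipative} if, in addition, it has no proper dissipative extension. Throughout, $A$ denotes a maximal dissipative operator.

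\begin{proposition}[Phillips \cite{Phi59}]
The operator $A$ is closed, $\C^-\subseteq\rho(A)$, and $-A^*$ is maximal dissipative. In particular, $A^{**}=A$ and $\C^+\subseteq\rho(A^*)$.
\end{proposition}

\begin{definition}
A selfadjoint operator $\cL$ in a Hilbert space $\cH\supseteq H$ is a \emph{selfadjoint dilation} of $A$ if $P_H(\cL-z)^{-1}|_H=(A-z)^{-1}$ for $z\in\C^-$, where $P_H$ is the orthogonal projection onto $H$. It is \emph{minimal} if the sets $(\cL-z)^{-1}H$, $z\notin\R$, span a dense subspace of $\cH$.
\end{definition}

A reducing subspace which contains $H$ contains all these sets, so no proper reducing part of a minimal dilation is itself a dilation.

We use two standard facts, see \cite[Chapter~VIII]{RS80}. First, if $B$ is densely defined and symmetric and $B^*$ has no non-real eigenvalues, then $B^*$ is selfadjoint and is the closure of $B$. Second, for any selfadjoint $\cL$,
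\begin{equation}\label{eq:strong}
-z(\cL-z)^{-1}\to I\quad\text{strongly as } z\to\pm i\infty .
\end{equation}

\section{The Lagrange identity and the \v Straus characteristic function}

Fix Hilbert spaces $E$, $E_*$ and linear maps $\Gamma:D(A)\to E$ and $\Gamma_*:D(A^*)\to E_*$, both with dense range, which satisfy the \emph{Lagrange identities}
\begin{align}
\ip{Ah}{h'}-\ip{h}{Ah'}&=i\ip{\Gamma h}{\Gamma h'}, && h,h'\in D(A),\label{eq:L}\\
\ip{A^*k}{k'}-\ip{k}{A^*k'}&=-i\ip{\Gamma_*k}{\Gamma_*k'}, && k,k'\in D(A^*).\label{eq:Ls}
\end{align}
Such maps exist. The left side of \eqref{eq:L}, divided by $i$, is a non-negative form on $D(A)$, so we may factor out its null space, complete, and let $\Gamma$ be the canonical map. The same applies to $-A^*$. Everything below holds for any choice of $\Gamma$ and $\Gamma_*$.

The two identities combine into one:
\begin{equation}\label{eq:sum}
\ip{Ah+A^*k}{h'+k'}-\ip{h+k}{Ah'+A^*k'}
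=i\ip{\Gamma h}{\Gamma h'}-i\ip{\Gamma_*k}{\Gamma_*k'},
\end{equation}
since the mixed terms cancel by the definition of the adjoint.

As $\|\Gamma h\|^2\le2\|Ah\|\|h\|$, and likewise for $\Gamma_*$, we may define bounded operators $K(\zeta):E\to H$ and $K_*(z):E_*\to H$ by
\[
K(\zeta)=\bigl(\Gamma(A-\bar\zeta)^{-1}\bigr)^*,\quad \zeta\in\C^+,\qquad
K_*(z)=\bigl(\Gamma_*(A^*-\bar z)^{-1}\bigr)^*,\quad z\in\C^-.
\]
The next lemma introduces the characteristic function of \v Straus \cite{Str60}, in the form used in \cite{BMNW20}, and contains all we need to know about it.

\begin{lemma}\label{lem:S}
For each $\zeta\in\C^+$ there is a unique contraction $S(\zeta):E\to E_*$ with
\begin{equation}\label{eq:S}
S(\zeta)\Gamma h=\Gamma_*(A^*-\zeta)^{-1}(A-\zeta)h,\qquad h\in D(A).
\end{equation}
Its adjoint satisfies
\begin{equation}\label{eq:Ss}
S(\zeta)^*\Gamma_*k=\Gamma(A-\bar\zeta)^{-1}(A^*-\bar\zeta)k,\qquad k\in D(A^*).
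\end{equation}
\end{lemma}

\begin{proof}
Given $h\in D(A)$, put $k=(A^*-\zeta)^{-1}(A-\zeta)h$, so that $Ah-A^*k=\zeta(h-k)$. Then \eqref{eq:sum}, with $-k$ and $-k'$ in place of $k$ and $k'$, becomes
\[
\zeta\ip{h-k}{h'-k'}-\ip{h-k}{Ah'-A^*k'}=i\ip{\Gamma h}{\Gamma h'}-i\ip{\Gamma_*k}{\Gamma_*k'}.
\]
Taking $h'=h$ and $k'=k$ gives $\|\Gamma h\|^2-\|\Gamma_*k\|^2=2\Im\zeta\,\|h-k\|^2\ge0$. Hence \eqref{eq:S} defines a contraction on the dense set $\Ran\Gamma$, and so on $E$.

Next take any $k'\in D(A^*)$ and $h'=(A-\bar\zeta)^{-1}(A^*-\bar\zeta)k'$. Now $Ah'-A^*k'=\bar\zeta(h'-k')$, so the left side vanishes and $\ip{\Gamma h}{\Gamma h'}=\ip{S(\zeta)\Gamma h}{\Gamma_*k'}$. This is \eqref{eq:Ss}, because $\Ran\Gamma$ is dense.
\end{proof}

\section{Definition of the dilation}

Let $\cH=L^2(\R^-,E_*)\oplus H\oplus L^2(\R^+,E)$, with $H$ identified with the middle summand. We write $\cH^1$ for the set of those $U=(v_-,u,v_+)\in\cH$ for which $v_-\in H^1(\R^-,E_*)$ and $v_+\in H^1(\R^+,E)$.

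\begin{definition}\label{def:L}
Fix $z\in\C^-$ and $\zeta\in\C^+$. For $U\in\cH^1$ put
\[
p=u+K_*(z)v_-(0),\qquad q=u+K(\zeta)v_+(0).
\]
The domain $D(\cL)$ consists of the $U\in\cH^1$ such that
\begin{align}
p&\in D(A) &&\text{and} & v_+(0)&=S(\bar z)^*v_-(0)+i\Gamma p,\tag{I}\\
q&\in D(A^*) &&\text{and} & v_-(0)&=S(\zeta)v_+(0)-i\Gamma_*q.\tag{II}
\end{align}
When (I) holds we set $T_*U=(A-z)p+zu$, and when (II) holds we set $TU=(A^*-\zeta)q+\zeta u$. Finally,
\[
\cL U=(iv_-',\,TU,\,iv_+'),\qquad U\in D(\cL).
\]
\end{definition}

This is exactly the operator of \cite[Definitions 5.1, 5.6 and 5.9]{BMNW20}, whose parameters are $\mu=-\bar z$ and $\lambda=-\bar\zeta$. We now put it in weak form.

\begin{lemma}\label{lem:weak}
For $U\in\cH^1$ and $f\in H$ the following are equivalent.
\begin{enumerate}
\item[(a)] The two identities
\begin{align}
\ip{f}{h}-\ip{u}{Ah}&=\ip{v_+(0)}{\Gamma h}, && h\in D(A),\label{eq:W}\\
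\ip{f}{k}-\ip{u}{A^*k}&=\ip{v_-(0)}{\Gamma_*k}, && k\in D(A^*),\label{eq:Ws}
\end{align}
hold.
\item[(b)] Condition {\rm(I)} holds and $f=T_*U$.
\item[(c)] Condition {\rm(II)} holds and $f=TU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ip{v_-(0)}{\Gamma_*k}=\ip{K_*(z)v_-(0)}{(A^*-\bar z)k}$, identity \eqref{eq:Ws} reads
\[
\ip{f-zu}{k}=\ip{p}{(A^*-\bar z)k},\qquad k\in D(A^*).
\]
It therefore says precisely that $p\in D(A)$ and $(A-z)p=f-zu$. When this is so, we substitute $u=p-K_*(z)v_-(0)$ and use \eqref{eq:L} and \eqref{eq:S} to get
\begin{align*}
\ip{f}{h}-\ip{u}{Ah}
&=\ip{(A-z)p}{h}-\ip{p}{(A-\bar z)h}+\ip{K_*(z)v_-(0)}{(A-\bar z)h}\\
&=\ip{i\Gamma p+S(\bar z)^*v_-(0)}{\Gamma h}.
\end{align*}
As $\Ran\Gamma$ is dense, \eqref{eq:W} is then the equation in (I). Thus (a) and (b) are equivalent.

In the same way, \eqref{eq:W} says precisely that $q\in D(A^*)$ and $(A^*-\zeta)q=f-\zeta u$. When this is so, \eqref{eq:Ls} and \eqref{eq:Ss} give
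\begin{align*}
\ip{f}{k}-\ip{u}{A^*k}
&=\ip{(A^*-\zeta)q}{k}-\ip{q}{(A^*-\bar\zeta)k}+\ip{K(\zeta)v_+(0)}{(A^*-\bar\zeta)k}\\
&=\ip{-i\Gamma_*q+S(\zeta)v_+(0)}{\Gamma_*k},
\end{align*}
and \eqref{eq:Ws} is the equation in (II). Thus (a) and (c) are equivalent.
\end{proof}

Neither $z$ nor $\zeta$ occurs in (a), so the lemma has the following consequence.

\begin{corollary}\label{cor:weak}
Conditions {\rm(I)} and {\rm(II)} are equivalent, $T=T_*$ on $D(\cL)$, and $\cL$ does not depend on $z$ or $\zeta$. A vector $U\in\cH^1$ lies in $D(\cL)$ if and only if \eqref{eq:W} and \eqref{eq:Ws} hold for some $f\in H$, and then $\cL U=(iv_-',f,iv_+')$.
\end{corollary}

The weak form is also convenient in applications, as the following example shows. It is not needed later.

\begin{example}
In $L^2(\R^+)$ let $Ay=-y''+Vy$ on $\{y\in H^2(\R^+):y'(0)=\theta y(0)\}$, where $V$ is bounded and measurable, $\Im V\ge0$ and $\Im\theta>0$. Put $\Omega=\{x:\Im V(x)>0\}$ and $E=E_*=\C\oplus L^2(\Omega)$. For $\Gamma$ and $\Gamma_*$ we may take the restrictions to $D(A)$ and $D(A^*)$ of
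\[
\hat\Gamma y=\bigl(\sqrt{2\Im\theta}\,y(0),\ \sqrt{2\Im V}\,y|_\Omega\bigr).
\]
Write $v_-(0)=(a_1,a_2)$ and $v_+(0)=(b_1,b_2)$. Test first with functions in $C_c^\infty(0,\infty)$ and then integrate by parts. Identities \eqref{eq:Ws} and \eqref{eq:W} turn into $u\in H^2(\R^+)$ and, respectively,
\begin{align*}
f&=-u''+Vu+\sqrt{2\Im V}\,a_2, & u'(0)-\theta u(0)&=\sqrt{2\Im\theta}\,a_1,\\
f&=-u''+\bar Vu+\sqrt{2\Im V}\,b_2, & u'(0)-\bar\theta u(0)&=\sqrt{2\Im\theta}\,b_1.
\end{align*}
Given the first line, the second is equivalent to $v_+(0)=v_-(0)+i\hat\Gamma u$. This is the description obtained in \cite[Section~6.2]{BMNW20} from the asymptotics of the Weyl function.
\end{example}

\section{Properties of $\cL$}

Let $\cC$ be the linear space of all vectors $\Phi=(\varphi_-,h+k,\varphi_+)\in\cH^1$ with
\[
h\in D(A),\qquad k\in D(A^*),\qquad \varphi_+(0)=i\Gamma h,\qquad \varphi_-(0)=-i\Gamma_*k .
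\]
Every pair $h,k$ occurs: take $\varphi_\pm(x)=e^{-|x|}\varphi_\pm(0)$.

\begin{lemma}\label{lem:adj}
The space $\cC$ is dense in $\cH$ and contained in $D(\cL)$. The restriction $\cL_0=\cL|_{\cC}$ satisfies
\[
\cL_0\Phi=(i\varphi_-',\,Ah+A^*k,\,i\varphi_+')\qquad\text{and}\qquad \cL_0^*=\cL .
\]
\end{lemma}

\begin{proof}
Taking $h=k=0$, we see that $\cC$ contains every $(\varphi_-,0,\varphi_+)\in\cH^1$ with $\varphi_\pm(0)=0$. So a vector orthogonal to $\cC$ lies in $H$. It is then orthogonal to $D(A)$, and hence zero.

Setting $k'=0$ and then $h'=0$ in \eqref{eq:sum} gives \eqref{eq:W} and \eqref{eq:Ws} for $\Phi$, with $f=Ah+A^*k$. This proves $\cC\subseteq D(\cL)$ and the formula for $\cL_0$.

If $U\in D(\cL_0^*)$, testing with $h=k=0$ shows that $U\in\cH^1$ and that $\cL_0^*U=(iv_-',f,iv_+')$ for some $f\in H$. For any $U\in\cH^1$ and $f\in H$, integration by parts gives
\begin{align*}
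&\ip{(iv_-',f,iv_+')}{\Phi}-\ip{U}{\cL_0\Phi}\\
&\quad=i\ip{v_-(0)}{\varphi_-(0)}-i\ip{v_+(0)}{\varphi_+(0)}+\ip{f}{h+k}-\ip{u}{Ah+A^*k}\\
&\quad=\bigl[\ip{f}{h}-\ip{u}{Ah}-\ip{v_+(0)}{\Gamma h}\bigr]
+\bigl[\ip{f}{k}-\ip{u}{A^*k}-\ip{v_-(0)}{\Gamma_*k}\bigr].
\end{align*}
This vanishes for all $\Phi\in\cC$ exactly when \eqref{eq:W} and \eqref{eq:Ws} hold. Hence $\cL_0^*=\cL$.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
The operator $\cL$ is a minimal selfadjoint dilation of $A$, with
\begin{equation}\label{eq:dil}
P_H(\cL-z)^{-1}|_H=\begin{cases}(A-z)^{-1}, & z\in\C^-,\\ (A^*-z)^{-1}, & z\in\C^+.\end{cases}
\end{equation}
Moreover, $\cC$ is a core for $\cL$.
\end{theorem}

\begin{proof}
Let $w\in H$ and $z\notin\R$, and suppose that $U\in D(\cL)$ solves $(\cL-z)U=(0,w,0)$. Then $v_\pm(x)=e^{-izx}v_\pm(0)$, and \eqref{eq:W}, \eqref{eq:Ws} hold with $f=w+zu$.

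If $z\in\C^-$, square integrability forces $v_-=0$. Now \eqref{eq:Ws} says that $u\in D(A)$ and $Au=f$. Comparing \eqref{eq:W} with \eqref{eq:L} then gives $v_+(0)=i\Gamma u$, as $\Ran\Gamma$ is dense. If $z\in\C^+$, we have instead $v_+=0$. Now \eqref{eq:W} says that $u\in D(A^*)$ and $A^*u=f$, and comparing \eqref{eq:Ws} with \eqref{eq:Ls} gives $v_-(0)=-i\Gamma_*u$. Thus
\begin{equation}\label{eq:U}
U=\begin{cases}
\bigl(0,\ (A-z)^{-1}w,\ ie^{-izx}\Gamma(A-z)^{-1}w\bigr), & z\in\C^-,\\[2pt]
\bigl(-ie^{-izx}\Gamma_*(A^*-z)^{-1}w,\ (A^*-z)^{-1}w,\ 0\bigr), & z\in\C^+.
\end{cases}
\end{equation}

\emph{Selfadjointness.} By Lemma \ref{lem:adj}, $\cL_0\subset\cL=\cL_0^*$, so $\cL_0$ is symmetric. Formula \eqref{eq:U} with $w=0$ shows that $\cL_0^*$ has no non-real eigenvalues. Hence $\cL$ is selfadjoint and is the closure of $\cL_0$.

\emph{Dilation property.} The equation is therefore solvable for every $w$, and \eqref{eq:U} is the formula for $(\cL-z)^{-1}w$. Its middle component is \eqref{eq:dil}.

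\emph{Minimality.} Let $(g_-,g,g_+)$ be orthogonal to $(\cL-z)^{-1}H$ for all $z\notin\R$. By \eqref{eq:strong}, $g=0$. By \eqref{eq:U}, $g_+$ is then orthogonal to $e^{-izx}\Gamma h$ for all $z\in\C^-$ and $h\in D(A)$. These exponentials span a dense subspace of $L^2(\R^+)$, by uniqueness for the Laplace transform, and $\Ran\Gamma$ is dense in $E$. So $g_+=0$. The second line of \eqref{eq:U} gives $g_-=0$ in the same way.
\end{proof}

This completes the proof of the dilation theorem. The full resolvent, which played no part in it, can now be written down, cf.\ \cite[Lemma~7.1]{BMNW20}.

\begin{corollary}
Let $(v_-,u,v_+)=(\cL-z)^{-1}(g_-,w,g_+)$. If $z\in\C^-$, then
\begin{gather*}
v_-(x)=-i\int_{-\infty}^xe^{iz(t-x)}g_-(t)\,dt,\qquad u=(A-z)^{-1}w-K_*(z)v_-(0),\\
v_+(x)=e^{-izx}\bigl[S(\bar z)^*v_-(0)+i\Gamma(A-z)^{-1}w\bigr]-i\int_0^xe^{iz(t-x)}g_+(t)\,dt .
\end{gather*}
If $z\in\C^+$, then
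\begin{gather*}
v_+(x)=i\int_x^\infty e^{iz(t-x)}g_+(t)\,dt,\qquad u=(A^*-z)^{-1}w-K(z)v_+(0),\\
v_-(x)=e^{-izx}\bigl[S(z)v_+(0)-i\Gamma_*(A^*-z)^{-1}w\bigr]-i\int_0^xe^{iz(t-x)}g_-(t)\,dt .
\end{gather*}
\end{corollary}

\begin{proof}
Integrate $(e^{izx}v_\pm)'=-ie^{izx}g_\pm$, and apply Lemma \ref{lem:weak}(b) or (c) with the parameter equal to $z$ and $f=w+zu$.
\end{proof}

Next we check that $\cC$ is the core of \cite[Theorem~7.8]{BMNW20}.

\begin{corollary}
For $U\in D(\cL)$, each of the conditions $v_+(0)\in\Ran\Gamma$ and $v_-(0)\in\Ran\Gamma_*$ is equivalent to $U\in\cC$.
\end{corollary}

\begin{proof}
Both conditions hold on $\cC$. Conversely, if $v_+(0)=i\Gamma h$, subtract $(0,h,v_+)\in\cC$ from $U$. By (II) the difference is $(v_-,k,0)$ with $k\in D(A^*)$ and $v_-(0)=-i\Gamma_*k$, so it lies in $\cC$. The other case follows from (I) in the same way.
\end{proof}

We end the section with the Langer decomposition \cite{Lan61}, in the forms given in \cite[Theorem~7.6]{BMNW20} and \cite[Section~3]{BMNW22}. An operator is \emph{completely non-selfadjoint} if its part in a non-zero reducing subspace is never selfadjoint. Below, $\bigvee$ denotes the closed linear span.

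\begin{theorem}
Let $H_{cns}=\bigvee_{\zeta\in\C^+}\bigl(\Ran K(\zeta)+\Ran K_*(\bar\zeta)\bigr)$ and $H_{sa}=H\ominus H_{cns}$.
\begin{enumerate}
\item $H_{sa}$ reduces both $A$ and $\cL$, and their parts in $H_{sa}$ are the same selfadjoint operator. The part $A_{cns}$ of $A$ in $H_{cns}$ is completely non-selfadjoint.
\item $\cH\ominus H_{sa}=\bigvee_{z\notin\R}(\cL-z)^{-1}(\cH\ominus H)$, and the part of $\cL$ in this space is a minimal selfadjoint dilation of $A_{cns}$.
\item With $M=\Ran K(i)+\Ran K_*(-i)$, we have
\[
H_{cns}=\bigvee_{\zeta\in\C^+}\bigl((A^*-\zeta)^{-1}M+(A-\bar\zeta)^{-1}M\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
A vector $w\in H$ lies in $H_{sa}$ if and only if $\Gamma(A-\bar\zeta)^{-1}w=0$ and $\Gamma_*(A^*-\zeta)^{-1}w=0$ for all $\zeta\in\C^+$. By \eqref{eq:U} and \eqref{eq:strong}, therefore,
\[
H_{sa}=\{U\in\cH:\ (\cL-z)^{-1}U\in H\text{ for all }z\notin\R\}.
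\]
Taking orthogonal complements gives the formula in (2). By the resolvent identity and continuity in $z$, the space $H_{sa}$ is invariant under every $(\cL-z)^{-1}$, so it reduces $\cL$. On $H_{sa}$ these resolvents coincide with $(A-z)^{-1}$ or $(A^*-z)^{-1}$, by \eqref{eq:dil}. Hence $H_{sa}$ reduces $A$ as well, and the two parts agree.

If $W$ reduces $A$ and the part of $A$ in $W$ is selfadjoint, then $A^*$ has the same part in $W$. By \eqref{eq:L} and \eqref{eq:Ls}, $\Gamma$ and $\Gamma_*$ vanish on the domain of this part, so $W\subseteq H_{sa}$. This proves (1). The rest of (2) follows from Theorem \ref{thm:main} on splitting off the common reducing subspace $H_{sa}$.

The span in (3) lies in $H_{cns}$, because $H_{cns}$ contains $M$ and reduces $A$. It contains $M$, by \eqref{eq:strong} and \eqref{eq:dil}. It therefore contains $H_{cns}$, since the resolvent identity gives
\begin{align*}
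K(\zeta)&=\bigl[I+(\zeta-i)(A^*-\zeta)^{-1}\bigr]K(i),\\
K_*(\bar\zeta)&=\bigl[I+(\bar\zeta+i)(A-\bar\zeta)^{-1}\bigr]K_*(-i).\qedhere
\end{align*}
\end{proof}

\section{Discussion}

\subsection{Comparison with the original proof}

In \cite{BMNW20}, two abstract Green function identities (Lemma 3.5) and three groups of identities for the characteristic function (Lemmas 4.5, 4.11 and 4.13) lead to four consistency results (Lemmas 5.2--5.4 and 5.7). The full resolvent and the symmetry of $\cL$ are then computed (Lemmas 7.1 and 7.2), and the core needs a further argument (Theorem 7.8). The same pattern, symmetry followed by an explicit solution of the general resolvent equation, is used for boundary value problems in \cite[Section~3]{CKS}.

Here those identities are not needed, and Lemma \ref{lem:weak} replaces the consistency results. We never verify symmetry on the whole of $D(\cL)$ or surjectivity of $\cL-z$; both come from $\cL_0\subset\cL=\cL_0^*$ and the absence of non-real eigenvalues. The characteristic function serves only to translate Definition \ref{def:L} into weak form. A reader who takes \eqref{eq:W} and \eqref{eq:Ws} as the definition needs just \eqref{eq:sum}, Lemma \ref{lem:adj} and the proof of Theorem \ref{thm:main}.

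Several ingredients are taken from \cite{BMNW20}. Besides the core $\cC$, identity \eqref{eq:W} appears there as an intermediate line in the proof of Lemma 5.7, and our Lemma \ref{lem:weak} turns that calculation into an equivalence. The Laplace transform argument for minimality is the usual one and is also used there. The new step is to characterise $\cL$ by the pair \eqref{eq:W}, \eqref{eq:Ws} and to recognise this pair as the statement $\cL=\cL_0^*$.

\subsection{Other constructions}

The Kudryashov--Ryzhov dilation is Definition \ref{def:L} with $z=-i$ and with $\Gamma$, $\Gamma_*$ built from the defect operators of the Cayley transform of $A$, see \cite[Section~8.2]{BMNW20}. Theorem \ref{thm:main} therefore covers it too, without any use of square roots in the proof. Setting $k=0$ and $\varphi_-=0$, or $h=0$ and $\varphi_+=0$, in $\cL_0$ leaves a symmetric operator with a single channel. Symmetric dilations were studied by Kuzhel' and Kudryashov \cite{KK80}. A more recent general construction, by boundary pairs of maximal symmetric operators, is due to Tretyakov and Kudryashov \cite{TK21}.

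In the language of systems theory, \eqref{eq:Ws} is the state equation of a conservative system with input $v_-(0)$, and \eqref{eq:W} is that of the time-reversed system. The operator $\cL$ corresponds to the Lax--Phillips generator described by Staffans and Weiss \cite{SW02}. Malinen, Staffans and Weiss \cite{MSW06} showed that the conditions for conservativity simplify when the control operator is injective and the observation operator has dense range, which corresponds to our hypothesis on $\Gamma_*$ and $\Gamma$. That theory starts from a given system node, and none of it is required above.

\end{document}
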